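\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\sRep}{\mathsf{sRep}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\sCoh}{\mathsf{sCoh}}
\DeclareMathOperator{\FPdim}{\mathsf{FPdim}}
\DeclareMathOperator{\Lie}{\mathsf{Lie}}
\DeclareMathOperator{\rad}{rad}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
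\newcommand{\OO}{\mathcal{O}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pointed braided tensor categories and crossed modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all pointed braided tensor categories over an algebraically closed field of characteristic $p\neq 2$. Neither finiteness nor a fiber functor is assumed. Every such category consists of twisted equivariant sheaves on a crossed module of supergroups. The crossed module and its cocycle become canonical after a choice that involves only the group of simple objects. For $p>2$ it follows that finite factorizable pointed categories are twisted doubles of infinitesimal group schemes, up to a fusion factor and one category of dimension $p$. We find their Witt classes and show that every finite dimensional connected graded Hopf algebra is group scheme-theoretical.
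\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p\neq 2$. The case $p=0$ is allowed. Tensor categories are essentially small and are understood in the sense of \cite{EGNO15}. Their objects have finite length, but the categories need not be finite.

The subject of this paper is the classification of braided tensor categories that are {\em pointed}, meaning that every simple object is invertible. The semisimple ones were described by Joyal and Street \cite{JS93} in terms of abelian $3$-cocycles on abelian groups. Two extensions of their theorem are known for $p=0$. Bontea and Nikshych \cite{BN17} treated finite categories with a fiber functor, using the structure theory of pointed Hopf algebras. Etingof and Gelaki \cite{EG08}, building on Drinfeld's work \cite{Dr90}, treated categories whose simple objects centralize one another. They obtain these from Lie superalgebras by means of a Drinfeld associator.

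Neither method applies for $p>0$. There, finite dimensional pointed Hopf algebras need not be generated in degree one, and exponentials and associators are not available. The answer is also different. In the setting of \cite{BN17} factorizable pointed categories are semisimple, whereas the Drinfeld double of any infinitesimal unipotent group scheme is factorizable and has only one simple module. What is understood for $p>0$ is the symmetric case \cite{EG19a, EO21, CEO23}. Witt classes of modular categories with one simple object are studied in the recent preprint \cite{YWZ26}.

We solve the problem for all $p\neq 2$ by an argument that does not depend on the characteristic. The abelian group of Joyal and Street is replaced by a crossed module $\partial:H\to G$, where $G$ is an affine supergroup scheme and $H$ is a formal supergroup. The abelian $3$-cocycle is replaced by a quasi-abelian $3$-cocycle $\xi$, a notion introduced for finite groups by Naidu \cite{Na10}. Together with a parity element $z\in G(k)$ these form a {\em datum} $\Xi$. It defines a braided tensor category $\C(\Xi)$ of $\xi$-twisted $G$-equivariant sheaves on $H$. We call $\Xi$ {\em pointed} if the irreducible representations of $G$ are one-dimensional, $G$ fixes every $x\in H(k)$, and the $2$-cocycle on $G$ that $\xi$ attaches to each such $x$ is a coboundary.

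\begin{theorem}\label{Thm 1}
A braided tensor category $\C$ is pointed if and only if $\C\cong\C(\Xi)$ for a pointed datum $\Xi=(H\to G,\,z,\,\xi)$. If $\C$ is finite then $G$ and $H$ can be taken finite, and $\FPdim(\C)=|G|\,|H|$.
\end{theorem}

Theorem~\ref{Thm 1} is proved in Section~\ref{Sect:proof}. It covers, in particular, the comodules over any co-quasitriangular pointed Hopf algebra of any dimension.

The datum is extracted from a certain symmetric subcategory $\E\subset\C$, called a {\em polarization}, and a {\em sign} $\eps$ on the group $\Gamma$ of simple objects. A {\em marking} of $\C$ consists of a sign and a choice of one element from each pair $\{a,a^{-1}\}$ with $a\neq a^{-1}$ in the radical of $\Gamma$. A finite category has finitely many markings, and a category with one simple object has exactly one. The finite data that come from polarizations are singled out by explicit conditions on the kernel of $\partial$. We call them {\em metric} (Definition~\ref{metric}).

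\begin{theorem}\label{Thm 2}
\begin{enumerate}
\item[(i)] A marking of a pointed braided tensor category determines a datum, uniquely up to equivalence. Two such categories are equivalent if and only if they have markings with equivalent data.
\item[(ii)] Equivalence classes of metric data are in bijection with equivalence classes of finite pointed braided tensor categories equipped with a polarization and a sign.
\end{enumerate}
\end{theorem}

The answer is simplest for finite {\em factorizable} categories, i.e., those with trivial symmetric center. For a finite group scheme $G$ and $\omega\in Z^3(G,\Gm)$, let $\Coh(G,\omega)$ be the category of sheaves on $G$ with the convolution product and associator $\omega$ \cite{Ge15}. Let $\A_p$ be $\Coh(\alpha_p,1)$, braided by the Cartier self-duality of $\alpha_p$.

\begin{theorem}\label{Thm 3}
Let $p>2$ and let $\C$ be a finite factorizable pointed braided tensor category. Then $\C\cong\C(\Lambda,q)\bt\N$, where $\C(\Lambda,q)$ is the fusion category of a metric group of order prime to $p$, and $\FPdim(\N)=p^n$.
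\begin{enumerate}
\item[(i)] If $n$ is even then $\N\cong\Z(\Coh(G,\omega))$ for an infinitesimal trigonalizable group scheme $G$. If $n$ is odd then the same holds for $\N\bt\A_p$. Conversely, all such centers are pointed.
\item[(ii)] $\C$ is the Drinfeld center of a finite tensor category if and only if $n$ is even and $(\Lambda,q)$ has a Lagrangian subgroup.
\end{enumerate}
\end{theorem}

This determines the subgroup of the non-semisimple Witt group formed by pointed categories (Corollary~\ref{Witt}). We claim no priority for the category $\A_p$ or for its Witt class, cf.\ \cite{YWZ26}. Theorem~\ref{Thm 3} also applies to Hopf algebras that carry no braiding. A finite dimensional Hopf algebra that is local and has a local dual, for instance a connected graded one, is categorically Morita equivalent to a group scheme with a $3$-cocycle (Corollary~\ref{Hopf}).

Several ideas are borrowed. De-equivariantization by a large symmetric subcategory was used for nilpotent fusion categories in \cite{DGNO07}, and the resulting crossed braiding is due to Kirillov \cite{Ki01} and M\"uger \cite{Mu04}. Polarizations are modeled on the isotropic ideals of metric Lie algebras studied by Bordemann \cite{Bo97} and by Kath and Olbrich \cite{KO06}. The main new step is Proposition~\ref{commutative}. It says that de-equivariantization by a polarization yields the modules over a {\em supercommutative} algebra.

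Here is the plan. Section~\ref{Sect:prelim} fixes notation and treats symmetric categories. Section~\ref{Sect:data} constructs $\C(\Xi)$, and Section~\ref{Sect:pol} constructs polarizations. Theorems~\ref{Thm 1}, \ref{Thm 2} and \ref{Thm 3} are proved in Sections~\ref{Sect:proof}, \ref{Sect:metric} and \ref{Sect:center}. We leave open the case $p=2$, in which even symmetric pointed categories need not come from supergroups \cite{EG19b}.

\section{Preliminaries}\label{Sect:prelim}

\subsection{Pointed braided tensor categories}

Tensor subcategories are full and closed under subquotients. We write $c$ for the braiding and $m_{X,Y}=c_{Y,X}c_{X,Y}$ for the monodromy. Objects $X$ and $Y$ {\em centralize} each other if $m_{X,Y}=\id$. The objects centralizing a subcategory $\E$ form a tensor subcategory $\E'$.

Let $\C$ be a pointed braided tensor category and let $\Gamma$ be the abelian group of its simple objects. The scalars $q(a)=c_{a,a}$ form a quadratic form on $\Gamma$, with bicharacter $b(a,a')=m_{a,a'}$. On the radical $\Gamma^\perp$ of $b$, the form $q$ is a homomorphism to $\{\pm1\}$. Let $\N\subset\C$ be the tensor subcategory of objects whose composition factors lie in $\Gamma^\perp$.

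\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $\C=\bigoplus_{a\in\Gamma/\Gamma^\perp}a\ot\N$.
\item[(ii)] Suppose that the order of $a\in\Gamma$ is finite and non-zero in $k$. Then $a$ centralizes $\N$. If also $a\in\Gamma^\perp$, then $a$ centralizes $\C$.
\item[(iii)] The restriction $q|_{\Gamma^\perp}$ extends to a homomorphism $\eps:\Gamma\to\{\pm1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $m_{a,Y}=\id_a\ot\lambda^a_Y$. Then $a\mapsto\lambda^a$ is a homomorphism from $\Gamma$ to the automorphism group of $\id_\C$, and $\lambda^a_{a'}=b(a,a')$. On an indecomposable object $\lambda^a$ has a single eigenvalue, which gives (i). Next, $\lambda^a$ is unipotent on $\N$, and on all of $\C$ if $a\in\Gamma^\perp$. This gives (ii). Finally, if $a^2\in\Gamma^\perp$ then $q(a^2)=q(a)^4=b(a^2,a)=1$. So $q|_{\Gamma^\perp}$ descends to a subspace of the $\mathbb{F}_2$-vector space $\Gamma/\Gamma^2$, and (iii) follows (cf.\ \cite[Section 6]{BN17}).
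\end{proof}

A {\em sign} is a homomorphism $\eps$ as in (iii). We require it to be trivial when $q|_{\Gamma^\perp}$ is trivial.

\subsection{Supergroups and sheaves}\label{points}

The letter $R$ denotes an arbitrary supercommutative superalgebra, and $\Gm(R)$ is its group of even units. We write $\Pi$ for the parity shift and $\sigma$ for the parity operator of a superspace. The automorphism $\sigma$ of $R$ acts on the $R$-points of any functor. We denote this action by $x\mapsto\bar x$.

For an affine supergroup scheme $G$, let $\sRep(G)$ be the category of its representations on finite dimensional superspaces. A {\em parity element} is $z\in G(k)$ such that $z^2=1$ and $zgz=\bar g$ for all $g$. The representations on which $z$ acts by $\sigma$ form a symmetric tensor category $\Rep(G,z)$, and $\sRep(G)=\Rep(G,z)\bt\sVec$. For finite $G$ we put $|G|=\dim\OO(G)$.

A {\em formal superscheme} $H$ is given by a supercommutative pseudocompact superalgebra $\OO(H)$, i.e., an inverse limit of finite dimensional ones. The set $H(R)$ consists of the continuous homomorphisms $\OO(H)\to R$, where $R$ is discrete. A {\em formal supergroup} is a group object among formal superschemes. Let $\sCoh(H)$ be the category of finite dimensional discrete $\OO(H)$-supermodules. Supports are always scheme-theoretic. Let $\sCoh(H)_R$ be the category of $R$-modules in the ind-completion of $\sCoh(H)$, and write $M_R=M\ot R$.

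A point $x\in H(R)$ makes $R$ into an object $\delta_x\in\sCoh(H)_R$. We will use two elementary facts.
\begin{enumerate}
\item[(A)] An object of $\sCoh(H)_R$ that is free of rank $1|0$ over $R$ is isomorphic to $\delta_x$ for a unique $x$. The automorphism group of $\delta_x$ is $\Gm(R)$.
\item[(B)] Every $M\in\sCoh(H)$ is a module over a finite dimensional quotient $S$ of $\OO(H)$, and $M=\delta_x\ot_SM$ for the tautological point $x\in H(S)$. Hence morphisms between right exact $\sVec$-linear functors on $\sCoh(H)$, in one or several variables, may be defined and compared on the objects $\delta_x$, functorially in $R$.
\end{enumerate}

\subsection{Pointed symmetric tensor categories}

For finite categories and $p>2$ the next statement is contained in \cite{EG19a}.

\begin{proposition}\label{symmetric}
A pointed symmetric tensor category $\E$ has a symmetric tensor functor to $\sVec$, unique up to isomorphism. Consequently, $\E\cong\Rep(G,z)$.
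\end{proposition}
\begin{proof}
Length is multiplicative in $\E$, so $\E$ has moderate growth. For $p=0$ the claim is then Deligne's theorem \cite{De02} (see also \cite{Co20} for uniqueness).

Let $p>2$. We use \cite[Theorem 1.1 and Section 3]{CEO23}: if a symmetric tensor category has moderate growth and $\one\to S^pX$ is non-zero for every embedding $\one\subset X$, then it has a symmetric tensor functor to the fusion category $\Ver_p$, unique up to isomorphism. For $\E$ such a functor lands in $\sVec$, which contains all invertible objects of $\Ver_p$. So it remains to check the hypothesis.

The kernel of $\one\to S^pX=H_0(S_p,X^{\ot p})$ is the image of $H_1(S_p,X^{\ot p}/\one)$. A composition series of $X$ starting with $\one$ induces an $S_p$-stable filtration of $X^{\ot p}/\one$. Its quotients are direct sums of objects of two kinds. Those of the first kind are induced from proper Young subgroups. These subgroups have order prime to $p$, so $H_1$ vanishes. Those of the second kind are $a^{\ot p}$ with $a$ simple. If $q(a)=1$ then $S_p$ acts trivially on $a^{\ot p}$, and $H_1=0$ because $p$ is odd. If $q(a)=-1$ then $H_1$ is a multiple of $a^p$, and $a^p\neq\one$ because $q(a^p)=-1$. Thus $\one$ is not a composition factor of $H_1(S_p,X^{\ot p}/\one)$, and the kernel is zero.

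The last assertion is Tannakian reconstruction \cite[Section 8]{De90}.
\end{proof}

\section{Braided tensor categories associated to crossed modules}\label{Sect:data}

\subsection{Data}

A {\em crossed module} consists of an affine supergroup scheme $G$, a formal supergroup $H$, an action $x\mapsto{}^gx$ of $G$ on $H$ by group automorphisms, and a homomorphism $\partial:H\to G$, such that
\[
\partial({}^gx)=g\,\partial(x)\,g^{-1},\qquad {}^{\partial x}y=xyx^{-1}.
\]
We abbreviate ${}^{\partial x}y$ to ${}^xy$. The kernel $K$ of $\partial$ is central in $H$.

Below $g,h,l$ are points of $G$ and $x,y,v,w$ are points of $H$. Following \cite{Na10}, a {\em quasi-abelian $3$-cocycle} $\xi$ is a quadruple of $\Gm$-valued functions
\[
\omega(x,y,w),\qquad\mu_g(x,y),\qquad\gamma_{g,h}(x),\qquad\kappa(x,y).
\]
They are normalized, i.e., equal to $1$ when one of the arguments is $1$, and satisfy
\begin{align}
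\omega(y,v,w)\,\omega(x,yv,w)\,\omega(x,y,v)&=\omega(x,y,vw)\,\omega(xy,v,w),\label{q1}\\
\omega(x,y,w)\,\mu_g(x,yw)\,\mu_g(y,w)&=\omega({}^gx,{}^gy,{}^gw)\,\mu_g(xy,w)\,\mu_g(x,y),\label{q2}\\
\gamma_{gh,l}(x)\,\gamma_{g,h}({}^lx)&=\gamma_{g,hl}(x)\,\gamma_{h,l}(x),\label{q3}\\
\mu_{gh}(x,y)\,\gamma_{g,h}(x)\,\gamma_{g,h}(y)&=\gamma_{g,h}(xy)\,\mu_h(x,y)\,\mu_g({}^hx,{}^hy),\label{q4}\\
\kappa({}^gx,{}^gy)\,\mu_g(x,y)\,\gamma_{g,\partial x}(y)&=\kappa(x,y)\,\mu_g({}^xy,x)\,\gamma_{\partial({}^gx),g}(y),\label{q5}\\
\kappa(xy,w)\,\gamma_{\partial x,\partial y}(w)&=\kappa(x,{}^yw)\,\kappa(y,w)\,\frac{\omega(x,y,w)\,\omega({}^{xy}w,x,y)}{\omega(x,{}^yw,y)},\label{q6}\\
\kappa(x,yw)\,\mu_{\partial x}(y,w)&=\kappa(x,y)\,\kappa(x,w)\,\frac{\omega({}^xy,x,w)}{\omega(x,y,w)\,\omega({}^xy,{}^xw,x)}.\label{q7}
\end{align}
These are the axioms of a braided $G(R)$-crossed category \cite[Section 8.24]{EGNO15} with objects $\delta_x$, product $\delta_x\delta_y=\delta_{xy}$ and action $T_g\delta_x=\delta_{{}^gx}$. The four functions are its structure maps
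\[
(\delta_x\delta_y)\delta_w\to\delta_x(\delta_y\delta_w),\quad
T_g(\delta_x\delta_y)\to T_g\delta_x\,T_g\delta_y,\quad
T_{gh}\delta_x\to T_gT_h\delta_x,\quad
\delta_x\delta_y\to(T_{\partial x}\delta_y)\,\delta_x.
\]

\begin{definition}
A {\em datum} $\Xi=(H\to G,\,z,\,\xi)$ consists of a crossed module, a quasi-abelian $3$-cocycle on it, and a parity element $z\in G(k)$, such that
\begin{equation}\label{parity}
{}^zx=\bar x,\qquad\mu_z=1,\qquad\gamma_{z,z}=1,\qquad\gamma_{z,g}=\gamma_{\bar g,z}.
\end{equation}
It is {\em pointed} if the irreducible representations of $G$ are one-dimensional and, for every $x\in H(k)$, the point $x$ is fixed by $G$ and $(g,h)\mapsto\gamma_{g,h}(x)$ is a coboundary.
\end{definition}

Two data are {\em equivalent} if there is an isomorphism of crossed modules preserving $z$, under which the quadruples $(\omega,\mu,\gamma,\kappa)$ differ by
\begin{equation}\label{coboundary}
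\left(\frac{\alpha(x,yw)\alpha(y,w)}{\alpha(xy,w)\alpha(x,y)},\
\frac{\alpha({}^gx,{}^gy)\beta_g(x)\beta_g(y)}{\alpha(x,y)\beta_g(xy)},\
\frac{\beta_g({}^hx)\beta_h(x)}{\beta_{gh}(x)},\
\frac{\alpha({}^xy,x)\beta_{\partial x}(y)}{\alpha(x,y)}\right)
\end{equation}
for normalized $\Gm$-valued functions $\alpha,\beta$ with $\beta_z=1$.

\subsection{The category $\C(\Xi)$}

Let $\sCoh(H,\omega)$ be $\sCoh(H)$ with the convolution product and the associator given by multiplication by $\omega$. This is a tensor category. Indeed, the antipode of $\OO(H)$ and the function $\omega(x,x^{-1},x)^{-1}$ provide duals, as for any quasi-Hopf algebra.

An object of $\tC(\Xi)$ is an object $M\in\sCoh(H)$ with isomorphisms $u_g:g_*M_R\to M_R$ for $g\in G(R)$, functorial in $R$, such that $u_{gh}=u_gu_h\gamma_{g,h}$. Morphisms commute with all $u_g$. The tensor product is that of $\sCoh(H,\omega)$, equipped with $(u_g\ot u_g)\mu_g$. To define the braiding, choose $S$ and $x\in H(S)$ for $M$ as in (B). Then the operator $u_{\partial x}$ of $N$ acts on $M\ot N=M\ot_S(S\ot N)$, and we set
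\begin{equation}\label{braiding}
c_{M,N}=\tau\circ u_{\partial x}\circ\kappa,
\end{equation}
where $\tau$ is the flip of superspaces. Let $\C(\Xi)\subset\tC(\Xi)$ consist of the objects with $u_z=\sigma$.

\begin{proposition}\label{construction}
$\C(\Xi)$ is a braided tensor category, $\tC(\Xi)=\C(\Xi)\bt\sVec$, and equivalent data give equivalent categories. If $\Xi$ is pointed then so is $\C(\Xi)$. If $G$ and $H$ are finite then $\C(\Xi)$ is finite, of Frobenius-Perron dimension $|G|\,|H|$.
\end{proposition}
\begin{proof}
By (B), the axioms for $\tC(\Xi)$ may be checked on points. Equations \eqref{q2}--\eqref{q4} say that $\mu$ and $\gamma$ make $g\mapsto g_*$ an action by monoidal autoequivalences. So $\tC(\Xi)$ is monoidal, and duals of equivariant objects are equivariant. Equation \eqref{q5} says that \eqref{braiding} is equivariant, and \eqref{q6}, \eqref{q7} are the hexagons. For equivalent data, rescaling $u_g$ by $\beta_g$ gives an equivalence whose tensor structure is given by $\alpha$.

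By \eqref{parity}, $\sigma u_z$ is an involutive tensor automorphism of the identity functor. It equals $-1$ on $\Pi\one$, which gives the decomposition of $\tC(\Xi)$.

Let $\Xi$ be pointed and let $M$ be simple. For some $x\in H(k)$ the maximal ideal of $x$ has a non-zero annihilator in $M$. This annihilator is a subobject because $x$ is fixed, so it is all of $M$. Thus $M$ is an irreducible projective representation of $G$ whose cocycle is a coboundary. So $M$ is one-dimensional, hence invertible.

If $G$ and $H$ are finite, the forgetful functor $\tC(\Xi)\to\sVec$ is represented by the object induced from $\OO(H)$. So $\tC(\Xi)$ is the category of supermodules over a quasi-Hopf superalgebra of dimension $|G|\,|H|$, and $\FPdim(\tC(\Xi))=2|G|\,|H|$.
\end{proof}

The objects of $\C(\Xi)$ supported at $1\in H$ form the subcategory $\Rep(G,z)$. By \eqref{braiding}, the monodromy of $M$ with $U\in\Rep(G,z)$ is the action of $\partial x$ on $U$. Hence $\Rep(G,z)'$ consists of the objects supported on $K$. The monodromy of two such objects is multiplication by the function
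\[
\langle x,y\rangle=\kappa(x,y)\,\kappa(y,x),\qquad x,y\in K.
\]
By \eqref{q5}--\eqref{q7}, this is a $G$-invariant symmetric bicharacter of $K$.

\begin{example}\label{examples}
(a) For $G=1$ and discrete $H$ one obtains the categories of \cite{JS93}.

(b) Let $p=0$ and $G=\{1,z\}$. Let $H$ be a purely odd vector group, let $\kappa$ be the exponential of a bilinear form, and let $\partial,\omega,\mu,\gamma$ be trivial. This gives the braidings on comodules over the Hopf algebras $E(V)$ of \cite{BN17}.

(c) Let $p>2$, $G=1$, $H=\alpha_p$, $\omega=1$ and $\kappa(x,y)=\sum_{i<p}(xy)^i/i!$. This gives $\A_p$. Since $\langle x,y\rangle=1+2xy+\cdots$, the category $\A_p$ is factorizable.

(d) Let $G$ be a finite group scheme, $H=G$, $\partial=\id$ and $z=1$. Let $\omega$ be any normalized $3$-cocycle. Put $\kappa=1$ and define $\gamma$ and $\mu$ by \eqref{q6} and \eqref{q7}. The other equations are then the identities underlying the twisted quantum double \cite{DPR90, Na10}. They are formal consequences of \eqref{q1}, so they hold for group schemes.
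\end{example}

\section{Polarizations}\label{Sect:pol}

Let $\C$ be a pointed braided tensor category. Call a tensor subcategory $\E\subset\N$ {\em admissible} if it is symmetric and contains $\Gamma^\perp$. For example, the semisimple objects of $\N$ form an admissible subcategory $\E_0$.

Fix an admissible $\E$. Suppose that $X\in\E'\cap\N$ is not in $\E$, while all its proper subobjects and quotients are. Then $X$ is not simple. It has a unique maximal subobject, since otherwise it would be a quotient of a direct sum of proper subobjects. Dually, it has a simple socle. After tensoring with an element of $\Gamma^\perp$ we may assume that the socle is $\one$. We then call $X$ {\em minimal}, and call its simple quotient $\chi\in\Gamma^\perp$ its {\em weight}. Let $\iota:\one\to X$ and $\pi:X\to\chi$ be the inclusion and the projection.

Let $X$ be minimal and $Y\in\E'$. Both $\rad X$ and $X/\one$ lie in $\E$, so they centralize $Y$. Therefore
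\begin{equation}\label{d}
m_{X,Y}-\id=(\iota\ot\id_Y)\circ d^X_Y\circ(\pi\ot\id_Y)
\end{equation}
for a unique morphism $d^X_Y:\chi\ot Y\to Y$. It is natural in $Y$ and vanishes for $Y\in\E$.

\begin{lemma}\label{weights}
Minimal objects of weights $\chi$ and $\chi'$ centralize each other if $\chi\chi'\neq1$.
\end{lemma}
\begin{proof}
Call them $X$ and $X'$. By naturality, $d^X_{X'}$ vanishes on $\chi\ot\rad X'$ and its image lies in the socle of $X'$. So it factors through a morphism $\chi\chi'\to\one$.
\end{proof}

\begin{definition}
An admissible subcategory $\E$ is a {\em polarization} if
\begin{enumerate}
\item[(P1)] the weight $\chi$ of every minimal object satisfies $\chi^2=1$, and
\item[(P2)] no minimal object centralizes all minimal objects.
\end{enumerate}
\end{definition}

\begin{lemma}\label{detect}
Let $\E$ be a polarization. If $Y\in\E'\cap\N$ centralizes all minimal objects then $Y\in\E$.
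\end{lemma}
\begin{proof}
Otherwise take a subquotient of $Y$ of least length among those not in $\E$. Its product with a suitable element of $\Gamma^\perp\subset\E$ is a minimal object violating (P2).
\end{proof}

\begin{proposition}\label{existence}
\begin{enumerate}
\item[(i)] If $\E$ is a maximal admissible subcategory, then no minimal object centralizes itself, and $\E$ is a polarization.
\item[(ii)] Let $\Gamma^+\subset\Gamma^\perp$ consist of one element from each pair $\{a,a^{-1}\}$ with $a^2\neq1$. Then $\Gamma^+$ determines a polarization, compatibly with braided equivalences.
\end{enumerate}
\end{proposition}
\begin{proof}
A set of objects that centralize each other and themselves generates a symmetric subcategory. This gives the first claim of (i). That claim implies (P2) and, by Lemma~\ref{weights}, also (P1).

(ii) Given an admissible $\E$, adjoin to it all minimal objects with weight in $\Gamma^+$, and all minimal objects that centralize every minimal object. By Lemma~\ref{weights}, the tensor subcategory so generated is admissible. Start from $\E_0$ and iterate, taking unions at limit ordinals. The process stabilizes at some $\E$. This $\E$ satisfies (P2), and no minimal object has weight in $\Gamma^+$. A minimal object of weight $\chi$ with $\chi^{-1}\in\Gamma^+$ would then centralize all minimal objects, by Lemma~\ref{weights}. So there is none, and (P1) holds.
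\end{proof}

\section{Classification of pointed braided tensor categories (Proof of Theorem~\ref{Thm 1})}\label{Sect:proof}

One implication is contained in Proposition~\ref{construction}. For the other, let $\C$ be a pointed braided tensor category. Fix a polarization $\E$ and a sign $\eps$, and write $\E=\Rep(G,z)$ using Proposition~\ref{symmetric}.

\subsection{De-equivariantization}

Put $\tC=\C\bt\sVec$ and $\tE=\E\bt\sVec=\sRep(G)$. The factor $\sVec$ centralizes $\tC$. For this reason the functors and the monodromy operators below are $\sVec$-linear. We write $\underline U$ for the superspace underlying $U\in\tE$.

Let $A=\OO(G)$ with the left regular action. It is a commutative algebra in the ind-completion of $\tE$. A right $A$-module $(M,a_M)$ in the ind-completion of $\tC$ has the left action $l_M=a_Mc_{A,M}$, so these modules form a monoidal category under $\ot_A$. Let $\D$ be the subcategory of modules of finite length. The functor $F(X)=X\ot A$ is exact, faithful and monoidal, and
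\[
F(X)\ot_AM\cong X\ot M,\qquad M\ot_AF(X)\cong M\ot X.
\]
By the fundamental theorem on Hopf modules, taking the fiber at $1\in G$ identifies $A$-modules in the ind-completion of $\tE$ with superspaces. In particular such modules are semisimple, $A$ is simple, and
\begin{equation}\label{trivial}
U\ot M\cong\underline U\ot M\qquad\text{as $A$-modules, naturally in $U\in\tE$ and $M$.}
\end{equation}

\begin{lemma}\label{D}
\begin{enumerate}
\item[(i)] $F$ takes values in $\D$, and every object of $\D$ is a quotient of some $F(X)$.
\item[(ii)] The simple objects of $\D$ are $F(a)$ and $\Pi F(a)$, where $a$ runs over representatives of $\Gamma/\Gamma^\perp$ with $\eps(a)=1$. They are pairwise non-isomorphic.
\item[(iii)] $\D$ is closed under $\ot_A$, which is exact in each variable.
\end{enumerate}
\end{lemma}
\begin{proof}
Tensoring with an invertible object is an autoequivalence, so $F$ sends simple objects to simple objects. Any $A$-module is the union of images of modules $F(X)$. This proves (i), and shows that every simple module has the form $F(\Pi^ia)$ with $a\in\Gamma$. We have $F(\Pi^ia)\cong A$ if and only if $\Pi^ia$ embeds in $A$, that is, $a\in\Gamma^\perp$ and $q(a)=(-1)^i$. By the definition of a sign, every coset of $\Gamma^\perp$ meets the kernel of $\eps$. This proves (ii).

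By (i), $\D$ is closed under $\ot_A$. To see that $N\ot_A-$ is exact, it suffices to consider an inclusion $M'\subset M$ with simple quotient $M''$. Write $N=F(X)/N'$. The functor $F(X)\ot_A-$ is exact. So, by the snake lemma, the kernel of $N\ot_AM'\to N\ot_AM$ is a quotient of the kernel of $N'\ot_AM''\to F(X)\ot_AM''$. The latter vanishes because $M''$ is invertible. The other variable is treated in the same way.
\end{proof}

Let $I$ be the direct sum of the injective hulls of the modules $F(a)$ in (ii). Send $M\in\D$ to the dual of the superspace of morphisms from $M$ to $I$. This is an exact faithful $\sVec$-linear functor. It identifies $\D$ with the category of finite dimensional discrete supermodules over a pseudocompact superalgebra $O$, and each $F(a)$ with $\eps(a)=1$ becomes an even line. By Lemma~\ref{basic}(i),
\[
O=\prod_{a\in\Gamma/\Gamma^\perp}O_a,
\]
where each $O_a$ is local. Tensoring with $F(a)$ shows that $O_a\cong O_1$.

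\subsection{Supercommutativity}

\begin{proposition}\label{commutative}
The superalgebra $O$ is supercommutative.
\end{proposition}
\begin{proof}
Let $\D_1\subset\D$ be the category of $O_1$-modules. Homogeneous supercentral elements of $O_1$ are the same as $\sVec$-linear natural morphisms $\Pi^iM\to M$, $M\in\D_1$. Let $Z$ be the span of those that vanish for $M=A$. It lies in the maximal ideal of $O_1$. We construct two families of elements of $Z$. Both use the fact that $m_{X,M}$ is $A$-linear for $X\in\tE'$, which holds because $X$ centralizes $A$.

First let $U\in\tE$. By \eqref{trivial}, $m_{U,M}-\id$ is a natural endomorphism of $\underline U\ot M$. It vanishes for $M=A$, so its matrix entries lie in $Z$.

Next let $X$ be a minimal object of weight $\chi$. The modules $F(\rad X)$ and $F(X/\one)$ are semisimple. Write $F(\rad X)=F(\one)\oplus W$. The map $W\to F(X/\one)$ is injective, so it has a retraction. Let $\bar X$ be the kernel of the resulting projection $F(X)\to W$. Then $F(X)=W\oplus\bar X$, and there is an exact sequence
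\[
0\to F(\one)\to\bar X\to F(\chi)\to0.
\]
View $n=m_{X,M}-\id$ as an endomorphism of $F(X)\ot_AM$, and let $\bar n$ be its component from $\bar X\ot_AM$ to itself. Clearly $n$ vanishes on $F(\one)\ot_AM$. By (P1) and Lemma~\ref{basic}(ii), the object $\chi$ centralizes all of $\C$; here we use $p\neq2$. So the composition of $n$ with the projection onto $F(\chi)\ot_AM$ also vanishes. This projection kills $W\ot_AM$, so $\bar n$ has the same two properties. Hence $\bar n$ factors as
\[
\bar X\ot_AM\to\chi\ot M\xrightarrow{\ \bar d^X_M\ }M\to\bar X\ot_AM.
\]
The morphism $\bar d^X_M$ is defined and natural for all $M\in\D_1$. When $M$ centralizes $\E$ it equals $d^X_M$, by \eqref{d}. In particular it vanishes for $M=A$. By \eqref{trivial}, it defines an element of $Z$.

Now let $Y\in\D_1$ be annihilated by $Z$, and view $Y$ as an ind-object of $\N\bt\sVec$. The first family shows that $Y$ centralizes $\E$. The second then shows that $Y$ centralizes all minimal objects. By Lemma~\ref{detect}, $Y$ is an ind-object of $\tE$. Hence $Y$ is a semisimple $A$-module.

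Let $S$ be a finite dimensional quotient of $O_1$, with maximal ideal $J$. Taking $Y=S/SZ$ gives $SZ=J$. So the image of $Z$ spans $J/J^2$, and therefore generates the algebra $S$. Thus every such $S$ is supercommutative.
\end{proof}

\subsection{The crossed module}

We now have $\D=\sCoh(H)$, where $\OO(H)=O$. The category $\sCoh(H)_R$ is the category of modules over $A_R$. In this subsection tensor products and braidings of $R$-modules are taken over $R$.

The group $G(R)$ acts on the algebra $A_R$ by right translations $r_g$. So it acts strictly on the monoidal category of $A_R$-modules, by
\[
T_g(M,a_M)=(M,\ a_M\circ(\id\ot r_g^{-1})).
\]
For $X\in\tC$ the maps $\id_X\ot r_g:T_gF(X)_R\to F(X)_R$ make $F(X)$ equivariant.

\begin{lemma}\label{rank one}
There are a group structure on $H$, an action of $G$ on this group, and isomorphisms
\[
\psi_{x,y}:\delta_x\ot_{A_R}\delta_y\to\delta_{xy},\qquad\phi_g(x):T_g\delta_x\to\delta_{{}^gx},
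\]
all functorial in $R$.
\end{lemma}
\begin{proof}
Let $Y$ be a formal superscheme. Let $\Phi$ be an exact $\sVec$-linear functor from $\sCoh(Y)$ to $R$-supermodules, such that $\Phi(\delta_y)\cong R$ for all $y\in Y(k)$. Let $S$ be a local finite dimensional quotient of $\OO(Y)$, with closed point $y$. A generator of $\Phi(\delta_y)$ lifts to $\Phi(S)$. The resulting map $S\ot R\to\Phi(S)$ is an isomorphism, since by exactness it is one on each quotient of the radical filtration of $S$. The lifts can be chosen compatibly for all $S$. Indeed, $\Phi$ preserves surjections and fiber products. So a choice over a closed subscheme extends to its union with any finite subscheme, and Zorn's lemma applies.

We apply this twice. The first case is the functor induced by $\ot_A$, with $Y=H\times H$ and $R=k$. The hypothesis holds by Lemma~\ref{D}. The second case is $\Phi(M)=T_g(M_R)$, with $Y=H$, $R=\OO(G)$ and $g$ the universal point. The hypothesis holds because each $F(a)$ is equivariant. Base change and (A) now give the points $xy$ and ${}^gx$ and the isomorphisms $\psi$ and $\phi$.

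By the uniqueness in (A), $H$ is a monoid and $G$ acts on it by automorphisms. The group-like elements of the pointed bialgebra dual to $O$ form the group $\Gamma/\Gamma^\perp$. So this bialgebra has an antipode, and $H$ is a group.
\end{proof}

The next construction follows \cite{Ki01, Mu04}. Say that an $A_R$-module $M$ has {\em degree} $g\in G(R)$ if
\begin{equation}\label{degree}
a_M\circ c_{M,A_R}^{-1}=l_M\circ(r_g\ot\id_M).
\end{equation}
Directly from this formula, degrees multiply under $\ot_{A_R}$, and $T_hM$ has degree $hgh^{-1}$. For any module $N$, the braiding $c_{M,N}$ carries the relations defining $M\ot_{A_R}N$ to the relations $a_N\ot\id=\id\ot(a_Mc_{M,A_R}^{-1})$ on $N\ot M$. So if $M$ has degree $g$, it induces an isomorphism of $A_R$-modules
\begin{equation}\label{crossed}
\bar c_{M,N}:M\ot_{A_R}N\to T_gN\ot_{A_R}M.
\end{equation}
Being induced by $c$, these maps commute with the functors $T_h$ and satisfy both hexagon identities.

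\begin{lemma}
Each $\delta_x$ has a unique degree $\partial x$, and $\partial:H\to G$ is a crossed module.
\end{lemma}
\begin{proof}
Let $U\in\tE$. By \eqref{trivial}, $m_{U,\delta_x}$ is an automorphism of $\underline U\ot\delta_x$, that is, an $R$-linear automorphism $g_U$ of $\underline U\ot R$. It is natural in $U$. Since $\tE$ is symmetric,
\[
m_{U\ot U',M}=(\id_U\ot m_{U',M})\circ m_{U,U'\ot M},
\]
so $g_{U\ot U'}=g_U\ot g_{U'}$. By Tannakian duality, $g_U$ is the action of an element $g\in G(R)$.

Take $U=A$. Under \eqref{trivial}, the map $l_{\delta_x}$ becomes evaluation of functions at $1\in G$. The left side of \eqref{degree} is $l_{\delta_x}\circ m^{-1}_{A,\delta_x}$, so it becomes evaluation at $g$. On the other hand, $l_{\delta_x}\circ(r_h\ot\id)$ becomes evaluation at $h$. Hence $g$ is the unique degree of $\delta_x$.

The properties of degrees show that $\partial$ is an equivariant homomorphism. Finally, \eqref{crossed} and (A) give $xy={}^{\partial x}y\,x$.
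\end{proof}

\subsection{The cocycle}

We first normalize $\psi$ and $\phi$. Rescale $\psi$ so that $\psi_{1,x}$ and $\psi_{x,1}$ are the unit constraints. For $x\in H(k)$ write $\delta_x=F(a)$ with $\eps(a)=1$, taking $a=\one$ for $x=1$. By the proof of Lemma~\ref{rank one}, we may assume that $\phi_g(x)=\id_a\ot r_g$ at these points.

Let $P$ be the tensor automorphism of the identity functor of $\tC$ that equals $1$ on $\C$ and $-1$ on $\Pi\C$. On $\tE$ it acts by $z\sigma$, so on $A$ it acts by $r_z$. On $R$ it acts by $\sigma$. Therefore
\begin{equation}\label{phiz}
\sigma\circ P:T_z\delta_x\to\delta_{\bar x}
\end{equation}
is an isomorphism of $A_R$-modules, and ${}^zx=\bar x$. For $x\in H(k)$ this map agrees with $\phi_z(x)$. If $z=1$, it is an involution that is trivial at the points of $H(k)$, so it is the identity.

We may assume that $\phi_1=\id$ and that $\phi_z$ is \eqref{phiz}. Indeed, the required corrections are functions $\beta_1$ and $\beta_z$ on $H$ that equal $1$ on $H(k)$. If $z=1$, multiply $\phi$ by $\beta_1$. Otherwise multiply it by the invertible function $t\beta_1+(1-t)\beta_z$, where $t\in\OO(G)$ is even, $t(1)=1$ and $t(z)=0$.

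Now use $\psi$ and $\phi$ to transport to the objects $\delta_x$ the associativity constraint, the monoidal structure of $T_g$, the equality $T_{gh}=T_gT_h$, and the maps \eqref{crossed}. By (A), the results are normalized $\Gm$-valued functions $\omega,\mu,\gamma,\kappa$. They satisfy \eqref{q1}--\eqref{q7}, since the transported maps satisfy the axioms of a braided crossed category.

The involution $P$ is monoidal and commutes with $\psi$ and $\phi$, which are morphisms of ind-objects of $\tC$. Also, $\psi$ and $\phi$ are functorial with respect to $\sigma:R\to R$. Hence $\phi_z$ is a monoidal involution and $\phi_z\circ\phi_g=\phi_{\bar g}\circ\phi_z$. This is \eqref{parity}.

We have obtained a datum $\Xi$. It is pointed, because $\E$ is pointed and every $x\in H(k)$ satisfies ${}^gx=x$ and $\gamma_{g,h}(x)=1$.

\subsection{End of the proof}

By (B), $\psi$ identifies $\D$ with $\sCoh(H,\omega)$, and $\phi$ identifies $T_g$ with $g_*$. So the equivariant objects of $\D$ form the tensor category $\tC(\Xi)$, and $F$ lifts to a tensor functor $\tC\to\tC(\Xi)$.

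This functor is an equivalence, by descent. Namely, on ind-completions $F$ is exact and faithful and has a right adjoint, so it is comonadic. The torsor isomorphism $A\ot A\cong A\ot\underline A$ identifies coalgebras over the comonad with equivariant modules. An ind-object $X$ has finite length if and only if $F(X)$ does.

Next we compare the braidings. For $X\in\tC$ and any $A$-module $M$, consider the $A$-linear map
\[
s_M:M\ot_AF(X)\cong M\ot X\xrightarrow{c_{M,X}}X\ot M\cong F(X)\ot_AM.
\]
It is natural in $M$, and $s_{F(Y)}=F(c_{Y,X})$. For $M=\delta_x$ it is the map \eqref{crossed} followed by $\id_X\ot r_{\partial x}$, since both maps are induced by $c_{M,X}$. By (B), $s_M$ is given by \eqref{braiding} for all $M$. So the equivalence is braided.

Finally, $P_{F(X)}=P_X\ot r_z$. By \eqref{phiz}, the operator $\sigma u_z$ on $F(X)$ is therefore $F(P_X)$. Hence the equivalence restricts to $\C\cong\C(\Xi)$. It carries $\E$ to $\Rep(G,z)$.

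If $\C$ is finite then $\E$ is finite, and $F$ takes a projective generator of $\tC$ to one of $\D$. So $G$ and $H$ are finite. Theorem~\ref{Thm 1} is proved. \qed

\section{Metric data (Proof of Theorem~\ref{Thm 2})}\label{Sect:metric}

\subsection{Uniqueness}

Once $(\C,\E,\eps)$ is given, the construction of $\Xi$ involves three choices. The first is a fiber functor on $\E$, which is unique up to isomorphism by Proposition~\ref{symmetric}. The second is the module $I$, which is also unique up to isomorphism. The third is the normalized pair $(\psi,\phi)$. By (A), any other such pair has the form $(\alpha\psi,\beta\phi)$, and this multiplies $\xi$ by \eqref{coboundary}. So the class of $\Xi$ depends only on the class of $(\C,\E,\eps)$.

A marking $(\eps,\Gamma^+)$ determines $\E$ by Proposition~\ref{existence}(ii). A braided equivalence carries markings to markings, and equivalent data give equivalent categories. This proves Theorem~\ref{Thm 2}(i).

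\subsection{Finite categories}

Let $K^0$ denote the identity component of $K=\ker\partial$.

\begin{definition}\label{metric}
A pointed datum with finite $G$ and $H$ is {\em metric} if
\begin{enumerate}
\item[(M1)] $H(k)\subset K$, and the bicharacter $\langle\,,\rangle$ of $K$ is non-degenerate;
\item[(M2)] $K^0\cong\alpha_p^r\times\Ga^{0|s}$, where $r=0$ if $p=0$;
\item[(M3)] the $G$-module $\Lie K$ is a direct sum of characters of order at most $2$.
\end{enumerate}
\end{definition}

The group $K^0$ in (M2) has no non-trivial characters. So for a metric datum $\langle\,,\rangle$ is non-degenerate on both factors of $K=H(k)\times K^0$.

For $v\in\Lie K$, let $\langle v,-\rangle\in\OO(K^0)$ be the primitive element obtained by differentiating the bicharacter. Differentiating again gives a bilinear form $\langle v,v'\rangle$ on $\Lie K$.

\begin{lemma}\label{dictionary}
Let $\Xi$ be a pointed datum with finite $G$ and $H$. Assume that $H(k)\subset K$ and that $\langle\,,\rangle$ is non-degenerate on $H(k)$. Then $\E=\Rep(G,z)$ is admissible in $\C(\Xi)$, and the following hold.
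\begin{enumerate}
\item[(i)] A minimal object $X$ of weight $\chi$ determines a line $kv_X\subset\Lie K$ that is homogeneous and $G$-stable, with character $\chi^{\pm1}$. Every homogeneous $G$-stable line arises in this way.
\item[(ii)] An object of $\E'\cap\N$ centralizes $X$ if and only if it is annihilated by $\langle v_X,-\rangle$. In particular, minimal objects $X$ and $X'$ centralize each other if and only if $\langle v_X,v_{X'}\rangle=0$.
\item[(iii)] $\E$ is a polarization if and only if $\Xi$ is metric.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $G$-stable closed subscheme of $H$ is the support of an object of $\C(\Xi)$. To see this, induce its structure sheaf to $\tC(\Xi)$ and shift the parity of the summand lying in $\Pi\C(\Xi)$. The hypotheses now show that $\Gamma^\perp$ consists of the simple objects supported at $1$. Hence $\E$ is admissible, and $\E'\cap\N$ consists of the objects supported on $K^0$. Let $\mm$ be the maximal ideal of $\OO(K^0)$.

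(i), (ii) Let $e$ be the rank one operator on $X$ that kills $\rad X$ and has image $\one$. The ideal $\mm$ annihilates $\rad X$ and $X/\one$, but not $X$. So $f\in\mm$ acts by $v_X(f)\,e$ for a non-zero homogeneous functional $v_X$. Since $e^2=0$, we have $v_X\in(\mm/\mm^2)^*=\Lie K$. Conjugation by $u_g$ multiplies $e$ by $\chi(g)^{-1}$, so $v_X$ is an eigenvector as claimed. Monodromy is multiplication by $\langle\,,\rangle$, which gives (ii).

Conversely, a homogeneous $G$-stable line defines a $G$-stable subscheme of length two in $K^0$. An object with this support is not in $\E$. Up to tensoring with an element of $\Gamma^\perp$, it has a minimal subquotient, whose line is the given one.

(iii) Let $\Xi$ be metric. By (M1) the map $v\mapsto\langle v,-\rangle$ identifies $\Lie K$ with the space of primitive elements, and by (M2) this space maps isomorphically to $\mm/\mm^2$. So the form on $\Lie K$ is non-degenerate. Now (P1) and (P2) follow from (M3), (i) and (ii).

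Let $\E$ be a polarization. The elements $\langle v_X,-\rangle$ generate a $G$-stable ideal. By (ii) and Lemma~\ref{detect}, every object annihilated by this ideal is supported at $1$. So the ideal is $\mm$, and the elements $\langle v_X,-\rangle$ span $\mm/\mm^2$. It follows that the form on $\Lie K$ is non-degenerate and that the vectors $v_X$ span $\Lie K$. Together with (P1), this gives (M3).

The map from $K^0$ to its Cartier dual is injective on Lie superalgebras, so it is an isomorphism. Therefore the primitive elements of $\OO(K^0)$ map isomorphically to $\mm/\mm^2$. If $p=0$ they are all odd, by finiteness. If $p>0$, the $p$-th power of an even one is primitive and lies in $\mm^2$, so it vanishes. We obtain a surjection of Hopf superalgebras $\OO(\alpha_p^r\times\Ga^{0|s})\to\OO(K^0)$. Its source is a connected coalgebra and it is injective on primitive elements, so it is an isomorphism. This is (M2). In particular $K^0$ is orthogonal to $H(k)$, and (M1) follows.
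\end{proof}

We now prove Theorem~\ref{Thm 2}(ii). Let $\Xi$ be the datum of $(\C,\E,\eps)$, where $\C$ is finite. Elements of $\Gamma$ of $p$-power order lie in $\Gamma^\perp$, because $k^\times$ has no $p$-torsion. So, by Lemma~\ref{basic}(ii), every point of $H(k)=\Gamma/\Gamma^\perp$ supports a simple object that centralizes $\E$. Hence $H(k)\subset K$. The bicharacter on $H(k)$ is induced by $b$, so it is non-degenerate. By Lemma~\ref{dictionary}(iii), $\Xi$ is metric.

Conversely, a metric datum $\Xi$ gives the category $\C(\Xi)$, the polarization $\Rep(G,z)$, and the sign that records the parity of a one-dimensional object. Section~\ref{Sect:proof} shows that this recovers $(\C,\E,\eps)$ from its datum.

It remains to recover $\Xi$ from this triple. An $A$-module in $\tC(\Xi)$ is a twisted equivariant sheaf on $G\times H$, and $G$ acts simply transitively on the first factor. So restriction to $\{1\}\times H$ is a tensor equivalence $\D\cong\sCoh(H,\omega)$. It turns $F$ into the forgetful functor and the action by the functors $T_g$ into the given action. Thus $H$, $\omega$, $\mu$ and $\gamma$ are recovered. The map $\partial$ is determined by the monodromy with $\Rep(G,z)$. Then $\kappa$ is determined by \eqref{braiding}, since some object has support $H$. Theorem~\ref{Thm 2} is proved. \qed

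\section{Factorizable categories and Drinfeld centers (Proof of Theorem~\ref{Thm 3})}\label{Sect:center}

From now on $p>2$ and all categories are finite. We use the following facts from \cite[Sections 6.3, 7.13, 7.16 and 8.6]{EGNO15}. The center $\Z(\mathcal X)$ of a finite tensor category is factorizable, has dimension $\FPdim(\mathcal X)^2$, and surjects onto $\mathcal X$. A fully faithful tensor functor between categories of equal dimension is an equivalence.

\subsection{Twisted doubles}

\begin{lemma}\label{double}
If $G$ is finite, $z=1$, and $\partial$ is an isomorphism, then $\C(\Xi)\cong\Z(\Coh(G,\omega))$.
\end{lemma}
\begin{proof}
Formula \eqref{braiding} does not use the equivariant structure of $M$. So it defines a braided tensor functor $\C(\Xi)\to\Z(\Coh(G,\omega))$, $N\mapsto(N,c_{-,N})$. Since $\partial$ is an isomorphism, a map of sheaves commutes with $c_{\delta_x,-}$ for all $x$ if and only if it commutes with all $u_g$. So the functor is fully faithful. Both categories have dimension $|G|^2$.
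\end{proof}

\subsection{Proof of Theorem~\ref{Thm 3}}

Write $\Gamma=\Gamma_p\times\Lambda$, where $\Gamma_p$ is the Sylow $p$-subgroup. We have $\Gamma_p\subset\Gamma^\perp$. By Lemma~\ref{basic}(ii), $\Lambda\cap\Gamma^\perp$ lies in the symmetric center, so it is trivial. Thus $\Gamma^\perp=\Gamma_p$ and $(\Lambda,q)$ is a metric group. By Lemma~\ref{basic}(i) and (ii), the tensor product is a braided equivalence $\C(\Lambda,q)\bt\N\to\C$. In particular, $\N$ is factorizable.

(i) Choose a maximal admissible subcategory of $\N$, and let $\Xi$ be the corresponding metric datum for $\N$. Since $q$ is trivial on $\Gamma_p$, the involution $z$ acts trivially on all simple objects of $\Rep(G,z)$. So $z=1$, and $G$ and $H$ are purely even. Also $H(k)=1$, so $K=\alpha_p^r$.

The character group of $G$ is $\Gamma_p$, which has odd order. By (M3), $G$ acts trivially on $\Lie K$. If $r\geq2$ then $\Lie K$ contains an isotropic line. By Lemma~\ref{dictionary} some minimal object then centralizes itself, contrary to Proposition~\ref{existence}(i). Hence $r\leq1$.

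The subgroup $\partial H$ is normal in $G$, and $\Rep(G/\partial H)$ lies in the symmetric center of $\N$. So $\partial$ is surjective. Thus $G$ is infinitesimal, and it is trigonalizable because $\Xi$ is pointed. We get
\[
\FPdim(\N)=|G|\,|H|=|G|^2p^r=p^n,\qquad n\equiv r\pmod2.
\]
If $n$ is even then $K=1$, and Lemma~\ref{double} applies. If $n$ is odd, apply the even case to the factorizable category $\N\bt\A_p$.

Conversely, if $G$ is infinitesimal and trigonalizable then the datum of Example~\ref{examples}(d) is pointed. By Lemma~\ref{double}, so is $\Z(\Coh(G,\omega))$.

(ii) If $(\Lambda,q)$ has a Lagrangian subgroup then $\C(\Lambda,q)$ is the center of a pointed fusion category \cite{DGNO07}. (The characteristic plays no role here, since $|\Lambda|$ is prime to $p$.) Together with (i), this shows that the conditions are sufficient.

Suppose that $\C\cong\Z(\mathcal X)$. Then $\mathcal X$ is pointed, because $\C$ surjects onto it. So $d=\FPdim(\mathcal X)$ is an integer divisible by the number of simple objects of $\mathcal X$. Since $d^2=|\Lambda|\,p^n$, the number $n$ is even. Let $L\subset\Lambda$ consist of the objects whose image in $\mathcal X$ is $\one$. Their self-braiding is trivial, so $L$ is isotropic. Moreover $|\Lambda/L|$ divides $d$, so $|\Lambda/L|^2$ divides $|\Lambda|$. Hence $|L|^2\geq|\Lambda|$, and $L$ is Lagrangian. \qed

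\subsection{Witt classes and connected Hopf algebras}

Finite factorizable braided tensor categories, taken modulo Drinfeld centers, form the Witt group. Its trivial class consists exactly of the centers; see \cite{SY24} and \cite[Section 5]{DS26}. So Theorem~\ref{Thm 3}(ii) has the following consequence.

\begin{corollary}\label{Witt}
The classes of pointed categories form a subgroup of the Witt group isomorphic to $W_{p'}\oplus\mathbb Z/2\mathbb Z$, where $W_{p'}$ is the Witt group of metric groups of order prime to $p$. The second summand is generated by $\A_p$.
\end{corollary}

\begin{corollary}\label{Hopf}
Let $B$ be a finite dimensional Hopf algebra such that the algebras $B$ and $B^*$ are local. Then
\[
\Rep(D(B))\cong\Z(\Coh(G,\omega))
\]
as braided tensor categories, for an infinitesimal unipotent group scheme $G$ of order $\dim B$ and some $\omega\in Z^3(G,\Gm)$.
\end{corollary}
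\begin{proof}
Since $B$ is local, every simple module over the Drinfeld double $D(B)$ has a non-zero $B$-invariant vector. So it is a quotient of $D(B)\ot_Bk$. The latter is free of rank one over the local algebra $B^*$, so it has only one simple quotient, namely the trivial module. Thus $\Rep(D(B))$ is pointed, with $\Gamma=1$. It is factorizable and its dimension is a square, so Theorem~\ref{Thm 3}(i) applies with $n$ even. The character group of the trigonalizable group scheme $G$ is $\Gamma$, so $G$ is unipotent.
\end{proof}

Finite tensor categories with braided equivalent centers are Morita equivalent \cite{KZ18}. Hence $\Rep(B)$ is Morita equivalent to $\Coh(G,\omega)$, i.e., it is group scheme-theoretical in the sense of \cite{Ge15}. This applies to every finite dimensional graded Hopf algebra $B=\bigoplus_{i\geq0}B_i$ with $B_0=k$, with no assumption of commutativity or cocommutativity.

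\end{document}
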